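\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wY}{\widetilde{Y}}

\begin{document}
\title{A Magnus theorem for cyclic amalgams with a free factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group has the Magnus property if each of its elements is determined, up to conjugation and inversion, by its normal closure. C.~Feldkamp proved this property for the amalgamated products $F(a,b)\ast_{[a,b]=v}B$, where $B$ is free or, more generally, locally indicable with the Magnus property. We determine exactly which regular words can take the place of $[a,b]$. The regular words include $[a,b]$ and all words of primitivity rank at least three. Almost every word in three or more letters can be used, but there are exceptions, even for $B=\Z$.
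\end{abstract}

\section{Introduction}

Two elements $r,s$ of a group form a \emph{Magnus pair} if their normal closures coincide and $r$ is conjugate neither to $s$ nor to $s^{-1}$. A group without Magnus pairs has the \emph{Magnus property}. W.~Magnus \cite{Mag} established this property for free groups. It was proved for orientable surface groups by O.~Bogopolski \cite{Bog} and J.~Howie \cite{How04}, for non-orientable surface groups of genus at least $4$ by O.~Bogopolski and K.~Sviridov \cite{BS}, and in genus $3$ by C.~Feldkamp \cite{F17}. It fails for some torsion-free hyperbolic one-relator groups \cite{Bog} and for some limit groups \cite{LT}.

Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. The following result is the Main Theorem of \cite{F17} when $B$ is free. The general case is in \cite{F20}, along with a version with a direct factor that we do not consider.

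\begin{theorem}[Feldkamp]\label{thm:F}
Let $B$ be locally indicable and $1\neq v\in B$. Then the group $F(a,b)\ast_{[a,b]=v}B$ has the Magnus property if and only if $B$ has it.
\end{theorem}

We ask which words $u$ can replace $[a,b]$ in this theorem. The difficulty is that $v$ may have roots in $B$, as it does for the surface of genus $3$.

\begin{definition}\label{def:main}
Let $A$ be a free group and let $1\neq u\in A$ not be a proper power.
\begin{itemize}
\item[(a)] We call $u$ \emph{regular} if, for every subgroup $H\leqslant A$ of rank two containing $u$, either $u$ is primitive in $H$ or $u\in[H,H]$.
\item[(b)] We call $u$ an \emph{$m$-cable}, or just a \emph{cable}, if there are non-commuting $R,d\in A$ such that $d$ lies in the normal closure of $R$ in $A$, and $u$ is a primitive element of $\gen{R,d}$ with exponent sum $m\geqslant2$ in $d$.
\item[(c)] We say that $u$ has \emph{hidden torsion} if $u$ has finite order greater than $1$ in $A/\ncl{r}$ for some $r\in A$ that is not conjugate to a power of $u$.
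\end{itemize}
\end{definition}

The \emph{primitivity rank} of $u$ is the least rank of a subgroup that contains $u$ as a non-primitive element. So every word of primitivity rank at least three is regular. The simplest cables are the words $Rd^m$ with $d\in\ncl{R}$.

\begin{main}\label{thm:main}
Let $u$ be a regular element of a free group $A$.
\begin{itemize}
\item[\rm(1)] The group $A\ast_{u=v}B$ has the Magnus property for every free group $B$ and every $1\neq v\in B$ if and only if $u$ is not a cable.
\item[\rm(2)] The group $A\ast_{u=v}B$ has the Magnus property for every locally indicable group $B$ with the Magnus property and every $1\neq v\in B$ if and only if $u$ is not a cable and has no hidden torsion.
\end{itemize}
\end{main}

The word $[a,b]$ satisfies all these conditions (Section~\ref{sec:ex}), so Theorem~\ref{thm:F} is a special case. Almost all words in three or more letters satisfy them as well.

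\begin{corollary}\label{cor:generic}
Let $A$ be free of finite rank at least $3$, and let $u$ be a uniformly random cyclically reduced word of length $\ell$. With probability tending to $1$ as $\ell\to\infty$, the following holds: for every locally indicable group $B$ and every $1\neq v\in B$, the group $A\ast_{u=v}B$ has the Magnus property if and only if $B$ has it.
\end{corollary}

On the other hand, regular cables exist.

\begin{corollary}\label{cor:cable}
The word $u=z(xzx^{-1}yzy^{-1})^2$ is a regular $2$-cable, and $\gen{x,y,z,c\mid u=c^n}$ contains a Magnus pair for every odd $n\geqslant3$.
\end{corollary}

If $B$ is free and $v$ has no roots, our proof needs none of the conditions of Definition~\ref{def:main}. As a by-product it therefore gives a positive answer to Problem~(1) of \cite{BS}.

\begin{theorem}\label{thm:max}
An amalgamated product of two free groups over a subgroup that is maximal cyclic in both factors has the Magnus property.
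\end{theorem}

We do not obtain a classification for words that are not regular. Example~\ref{ex:nonreg} shows that the criterion of the Main Theorem is false for them.

The proof is an induction through infinite cyclic covers, following Magnus and the tower method of Howie \cite{How81,How82}. The comparison of extreme indices in such a cover goes back to \cite{Mag}, and we borrow the name \emph{$\alpha$- and $\omega$-limits} from \cite{F17}. Homomorphisms onto $\Z$ that vanish on the amalgamated subgroup are also used in Feldkamp's Freiheitssatz for the groups of Theorem~\ref{thm:max} \cite{F24}; see \cite{HS} for earlier results of this kind. As observed in \cite{F24}, the Freiheitssatz fails when $v$ has roots. Our main new step is to describe the \emph{exceptional elements} for which the induction breaks down, and to treat them directly.

In Section~\ref{sec:red} we reduce the theorems to Proposition~\ref{prop}. Sections~\ref{sec:adm} and~\ref{sec:lim} set up the induction. The two parts of the proposition are proved in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:ex} contains the proofs of the corollaries and the example.

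\section{Reduction to a proposition}\label{sec:red}

For a group $P$ and $g,h\in P$, we write $\ncl{g}_P$ for the normal closure of $g$, $P/g$ for $P/\ncl{g}_P$, and $g\approx h$ if $g$ is conjugate to $h^{\pm1}$. The first Betti number is denoted by $b_1$.

Throughout, $A$ is a free group with a fixed basis, $u\neq1$ is a cyclically reduced word that is not a proper power, $B$ is locally indicable, $1\neq v\in B$, and
\[G=A\ast_{u=v}B.\]
An element of $G$ is \emph{elliptic} if it is conjugate into $A$ or $B$, and \emph{hyperbolic} otherwise. If $u\in H\leqslant A$ and $v\in B_1\leqslant B$, then $\gen{H,B_1}=H\ast_{u=v}B_1$, and these two notions are the same in this subgroup as in $G$.

We use the classical theory of one-relator groups as presented in \cite{LS}, and the following two theorems.

\begin{theorem}\label{thm:LI}
Let $P=P_1\ast P_2$ with $P_1,P_2$ locally indicable. Let $s=s_0^k\in P$ not be conjugate into a factor, where $s_0$ is not a proper power.
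\begin{itemize}
\item[\rm(a)] $P_1$ and $P_2$ embed into $P/s$ {\rm(\cite[Theorem 4.3]{How81}, \cite{Bro})}.
\item[\rm(b)] The element $s$ belongs to no Magnus pair of $P$ {\rm\cite{Edj}}.
\item[\rm(c)] $P/s_0$ is locally indicable {\rm\cite[Theorem 4.2]{How82}}.
\item[\rm(d)] Every element of finite order in $P/s$ is conjugate to a power of $s_0$ {\rm\cite{EH}}.
\end{itemize}
\end{theorem}

In \cite{Edj} neither element of the pair is allowed to be conjugate into a factor; for the second element this follows from (a). Part (d) follows from (c) and the Cohen--Lyndon theorem of \cite{EH}, by which $\ncl{s_0}/\ncl{s}$ is a free product of conjugates of $\gen{s_0}$. By (c), $G$ is locally indicable. So are all torsion-free one-relator groups \cite{Bro,How82}.

\begin{theorem}[Louder, Louder--Wilton]\label{thm:LW}
Let $H$ be a finitely generated subgroup of a free group $F$. Let $x,y$ be primitive in $H$, and let $y=gx^{\pm1}g^{-1}$ with $g\in F$. If $H/\ncl{x,y}_H$ is not free, then $\gen{H,g}$ has smaller rank than $H$.
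\end{theorem}

This is the dependence theorem of \cite[Section 1.2]{LW} for the family $\{\gen{x},\gen{y}\}$ in $H$. This family is malnormal and dependent, because otherwise $H/\ncl{x,y}_H$ would be free.

We refer to the following condition as (M): \emph{$B$ is free and $v$ is not a proper power.}

\begin{proposition}\label{prop}
Suppose that $u$ is regular or that {\rm(M)} holds.
\begin{itemize}
\item[\rm(1)] If $s\in G$ is hyperbolic and $B$ does not embed into $G/s$, then $u$ is a cable and {\rm(M)} fails.
\item[\rm(2)] If $\ncl{r}_G=\ncl{s}_G$ and $B$ embeds into $G/s$, then $r\approx s$.
\end{itemize}
\end{proposition}

The next lemma does not need regularity.

\begin{lemma}\label{lem:cable}
Let $u$ be an $m$-cable, with $R,d$ as in Definition~\ref{def:main}. Suppose that $v=c^p$ with $c\in B$, $p\geqslant2$ and $\gcd(p,m)=1$. Then $\ncl{R}_G=\ncl{s}_G$ for some hyperbolic element $s$. In particular, $R,s$ is a Magnus pair.
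\end{lemma}

\begin{proof}
Put $H=\gen{R,d}$ and $E=H\ast_{u=c^p}\gen{c}$. Since $u$ is primitive in $H$, the group $E$ is free of rank two. The abelianisation of $E/R=\gen{c,d\mid d^m=c^p}$ is $\Z$. The kernel of the resulting map $E\to\Z$ is $\ncl{s}_E$ for a primitive element $s$, so $R\in\ncl{s}_E$. Conversely, $d=1$ in $G/R$. Hence the image of $E$ in $G/R$ is an abelian quotient of $E/R$, and $s\in\ncl{R}_G$.

The element $s$ is not conjugate into $\gen{c}$, since $c$ has infinite order in $E/s\cong\Z$. Suppose that it is conjugate into $H$, say $s\in H$. Then $E/s=(H/s)\ast_{\gen{u}}\gen{c}$, where $\gen{u}$ has index at least $m$ in the first factor and index $p$ in the second. This group is not abelian, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main} and Theorem~\ref{thm:max}]
We begin with Theorem~\ref{thm:max} and the ``if'' statements. Let $N=\ncl{r}_G=\ncl{s}_G$. By Proposition~\ref{prop}, we may assume that $r$ and $s$ are elliptic, and then that they lie in $A\cup B$. We use the convention $u^\infty=v^\infty=1$.

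If $r\in B$ and $v$ has order $j\leqslant\infty$ in $B/r$, then $G/N$ is an amalgamated product of $A/u^j$ and $B/r$. Hence $N\cap B=\ncl{r}_B$ and $N\cap A=\ncl{u^j}_A$.

Now let $r\in A$ not be conjugate into $B$, and let $u$ have order $j$ in $A/r$. By our hypotheses, $B$ is free or $j\in\{1,\infty\}$. In both cases $v$ has order $j$ in $B/v^j$. So $G/N$ is an amalgamated product of $A/r$ and $B/v^j$, and $N\cap A=\ncl{r}_A$.

The same statements hold for $s$. If both elements are conjugate into $B$, the Magnus property of $B$ gives $r\approx s$. If neither is, that of $A$ gives $r\approx s$. If only $s$ were conjugate into $B$, we would get $r\approx u^j\in B$, which is absurd.

For the ``only if'' statements, Lemma~\ref{lem:cable} with $B=\Z$ excludes cables. Suppose that $u$ has hidden torsion, say order $j>1$ in $A/r$. Write $r=r_0^k$, where $r_0$ is not a proper power. In $A/r$ the element $u$ is conjugate to a power of $r_0$, so $\ncl{r,u}_A=\ncl{r_0^{k/j}}_A$. Iterated HNN extensions over cyclic subgroups give a group $B\neq1$ in which all non-trivial elements are conjugate. It has the Magnus property, and it is locally indicable by Theorem~\ref{thm:LI}(c). For this $B$, the subgroup $\ncl{r}_G$ contains $v^j$, hence $v=u$, hence $r_0^{k/j}$. Since $r$ is not conjugate into $\gen{u}$ in $A$, its conjugacy class in $G$ meets $A$ in its conjugacy class in $A$. So $r,r_0^{k/j}$ is a Magnus pair.
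\end{proof}

In Sections~\ref{sec:adm}--\ref{sec:two} we assume the hypothesis of Proposition~\ref{prop}.

\section{Admissible complexes}\label{sec:adm}

A complex \emph{injects} into another one if the natural map is injective on the fundamental group of every component. We often use the following \emph{gluing principle}, which is the normal form theorem for graphs of groups: if $U\cap V$ injects into $U$ and into $V$, then $U$ and $V$ inject into $U\cup V$. In particular, a complex injects into any complex obtained from it by attaching edges, or by attaching annuli along loops of infinite order. For a loop $s$ in a complex $Z$, let $Z[s]$ be $Z$ with a disc attached along $s$.

\begin{lemma}\label{lem:edge}
Let $Z$ be a connected $2$-complex with $\pi_1Z$ locally indicable, and let $f$ be an open edge that lies on no $2$-cell. If the loop $s$ is not freely homotopic into $Z\setminus f$, then $Z\setminus f$ injects into $Z[s]$, and $s$ belongs to no Magnus pair of $\pi_1Z$.
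\end{lemma}

\begin{proof}
This is Theorem~\ref{thm:LI}(a),(b), unless $\pi_1Z=\pi_1(Z\setminus f)\ast\gen{t}$ and $s$ is conjugate to $t^k\neq1$. In that case the first claim is clear. An element with the same normal closure as $t^k$ is conjugate into a factor by Theorem~\ref{thm:LI}(a), and hence conjugate to $t^{\pm k}$.
\end{proof}

We construct a complex $X$ with $\pi_1X=G$. Take a rose whose edges, the \emph{$A$-edges}, correspond to the basis of $A$. Take a second rose whose edges, the \emph{$B$-edges}, correspond to the elements of $B$, and attach a disc along each of its closed paths with trivial product. Join the roses by an annulus, attached along the loop $u$ (its \emph{head}) and the edge $v$ (its \emph{tail}). The annulus consists of one $2$-cell and an arc, its \emph{seam}, that joins the two vertices.

A complex is \emph{admissible} if it arises from $X$ by finitely many operations of the following two kinds.
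\begin{itemize}
\item[(i)] Pass to a \emph{subcomplex}. By this we mean a union of vertices, closed edges and closed annuli, together with all discs whose boundary it contains. Seams are not counted as edges.
\item[(ii)] For a connected complex $Y$ and an epimorphism $\varphi\colon\pi_1Y\to\Z$, pass to the corresponding cover $\wY$. An annulus on which $\varphi$ vanishes lifts to annuli. The other annuli lift to infinite strips, and we retract each strip onto its two boundary lines and one lift of the seam. This lift becomes an edge, called a \emph{rung}. The result is denoted by $\wY^\circ$.
\end{itemize}

An admissible complex $Y$ is a graph of spaces. Its vertex spaces are graphs of $A$-edges and \emph{$B$-spaces}, whose fundamental groups embed into $B$. They are joined by annuli and rungs. By normal forms, every subcomplex injects into $Y$. Hence $Y$ injects into $X$, and its fundamental groups are locally indicable.

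For an annulus $\sigma$, let $u_\sigma$ be its head and $\Delta_\sigma$ the finite graph traced out by $u_\sigma$. With the ends of the seam as base points, $\pi_1\Delta_\sigma$ is a subgroup of $A$ containing $u$, and the group of the $B$-space at the tail is a subgroup of $B$ containing $v$. For an $A$-edge $e$, we obtain $Y-e$ by removing the open edge $e$ and all open annuli on which it lies.

\begin{lemma}\label{lem:private}
Let $Y$ be admissible.
\begin{itemize}
\item[\rm(1)] Every finite non-empty set of annuli contains an annulus whose head has an edge lying on no other annulus of the set.
\item[\rm(2)] If $\sigma\neq\sigma'$, then $\Delta_{\sigma'}\not\subseteq\Delta_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements hold in $X$ and pass to subcomplexes, so consider operation (ii). For (1), choose an annulus $\sigma$ and an edge $e$ for the projected set. Take the highest lift of $\sigma$ in the given set, and the highest lift of $e$ on it. Statement (2) is inherited if $\sigma$ and $\sigma'$ have different projections. Otherwise $\Delta_{\sigma'}$ is a non-trivial translate of the finite graph $\Delta_\sigma$, and is not contained in it.
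\end{proof}

Consider a closed path in $Y$ made of edges and seams, whose class in $G$ is not conjugate into $B$. We call it a \emph{reduced loop} if it is cyclically reduced with respect to the graph of groups of $Y$ and never backtracks along an $A$-edge. Every such closed path can be made reduced without increasing the number of times it crosses annuli. The \emph{support} of one or two reduced loops is the smallest subcomplex containing them. It includes every annulus that they cross.

\begin{lemma}\label{lem:support}
If a reduced loop $s$ is freely homotopic into a subcomplex $Y'$, then $Y'$ contains all annuli, rungs and $A$-edges of the support of $s$.
\end{lemma}

\begin{proof}
In the universal cover, some component $U$ of the preimage of $Y'$ is invariant under $s$. Its image in the Bass--Serre tree contains the axis of $s$, or the fixed vertex of $s$. The latter is unique because $s$ is not conjugate into $B$. So $U$ contains all strips and rungs crossed by the invariant lift of $s$. Since $U$ contains the boundary lines of its strips, it meets every vertex space in a connected set. The vertex spaces made of $A$-edges are trees, so $U$ also contains the reduced paths that $s$ follows in them.
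\end{proof}

Suppose that one or two reduced loops have total length $L$, cross annuli $\kappa$ times, and have a support with $V$ vertices. Their \emph{complexity} is the pair $(\kappa,\,L+\kappa|u|-V)$ of non-negative integers. Complexities are ordered lexicographically.

\begin{lemma}\label{lem:complexity}
Let $Y$ be connected and equal to the support of one or two reduced loops, and let the epimorphism $\varphi\colon\pi_1Y\to\Z$ vanish on them. Then any lifts of these loops have reduced representatives of smaller complexity in $\wY^\circ$.
\end{lemma}

\begin{proof}
If some annulus lifts to strips, then $\kappa$ decreases. Otherwise the lifts are reduced, $\kappa$ and $L$ are unchanged, and the new support maps onto $Y$. If this map were injective on vertices, every closed path in $Y$ would lift to a closed path. Hence $V$ increases.
\end{proof}

The next lemma describes the situation in which no suitable cover exists.

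\begin{lemma}\label{lem:top}
Let $Y$ be connected and equal to the support of one or two reduced loops. Let $\sigma$ be an annulus such that $u_\sigma$ is not an embedded circle and $b_1(\pi_1Y/u_\sigma)\leqslant1$. Put $H=\pi_1\Delta_\sigma$, and let $B_1$ be the group of the $B$-space at the tail of $\sigma$. Then $\sigma$ separates $Y$ into two parts with fundamental groups $H$ and $B_1$. Moreover, $B_1$ is finitely generated with $b_1(B_1)=1$, and $H$ has a basis $u,a$. In particular,
\[\pi_1Y=H\ast_{u=v}B_1=\gen{a}\ast B_1 .\]
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_q$ be the components that remain when all open annuli are removed, with $\Delta_\sigma\subseteq Y_1$. Each $\pi_1Y_i$ is non-trivial, finitely generated and locally indicable, so $b_1(Y_i)\geqslant1$. The Mayer--Vietoris sequence gives
\[2\geqslant b_1(Y)\geqslant1+\sum_{i=1}^q\big(b_1(Y_i)-1\big).\]
Since $u$ is not a proper power, $H$ has rank at least two. It is a free factor of $\pi_1Y_1$, and every non-trivial free factor contributes to $b_1$. Therefore $\pi_1Y_1=H$ has rank two, and $b_1(Y_i)=1$ for $i>1$. It follows that $Y_1$ contains no tail and, by Lemma~\ref{lem:private}(2), no other head.

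Let the tail of $\sigma$ lie in $Y_2$. By the same reasoning, $\pi_1Y_2=B_1$ and $Y_2$ contains no head. Suppose that a second annulus $\sigma'$ has its tail in $Y_2$. Its head lies in a component with fundamental group $\gen{u_{\sigma'}}$, which contains no other head and no tail. Then every loop can be homotoped off $\sigma'$. This contradicts Lemma~\ref{lem:support}, since $Y$ is a support. So $Y=Y_1\cup\sigma\cup Y_2$.

Likewise $B_1\neq\gen{v}$, since otherwise every loop could be homotoped off $\sigma$. As $b_1(B_1)=1$, condition (M) fails, and so $u$ is regular. From $b_1(H/u)\leqslant1$ we get $u\notin[H,H]$. Hence $u$ is primitive in $H$.
\end{proof}

\section{\boldmath$\alpha$- and $\omega$-limits in infinite cyclic covers}\label{sec:lim}

Let $Y$ be connected and admissible, let $s$ be a reduced loop, and let $e$ be an $A$-edge lying on exactly one annulus $\sigma$. Let $\varphi\colon\pi_1Y\to\Z$ be an epimorphism with $\varphi(s)=\varphi(u_\sigma)=0$. We index the lifts $e_i,\sigma_i,s_i$ in $\wY$ by the deck group $\Z$.

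For a finite interval $I\subset\Z$, possibly empty, the \emph{window} $\wY_I$ is obtained from $\wY$ by removing all $e_i$ with $i\notin I$ and all annuli on which they lie. No $e_i$ lies on a strip. So every window retracts onto a subcomplex of $\wY^\circ$, and we make this replacement whenever we speak of reduced loops or admissible complexes.

For a reduced loop $g$ in the cover, the \emph{limits} $\alpha_g$ and $\omega_g$ are the least and the greatest $i$ such that $e_i$ lies in the support of $g$. Its \emph{width} is $\|g\|=\omega_g-\alpha_g+1$, or $0$ if there is no such $i$. By Lemma~\ref{lem:support}, these numbers depend only on the free homotopy class. Let $w\geqslant1$ be the least size of an interval $I$ with $\sigma_0\subseteq\wY_I$. If $s$ crosses $\sigma$, then $s_0$ crosses some $\sigma_i$, again by Lemma~\ref{lem:support}, and so $\|s_0\|\geqslant w$.

Assume that $\|s_0\|\geqslant w$, and put $\alpha=\alpha_{s_0}$, $\omega=\omega_{s_0}$ and $I=[\alpha,\omega]$. We consider the condition
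\begin{equation}\label{star}
\wY_{[\alpha+1,\omega]}\ \text{ and }\ \wY_{[\alpha,\omega-1]}\ \text{ inject into }\ \wY_I[s_0].\tag{$\star$}
\end{equation}

\begin{lemma}\label{lem:chain}
If \eqref{star} holds, then the following complexes inject into $Y[s]$: the complex $\wY_I[s_0]$, every window $\wY_{I'}$ with $|I'|<|I|$, and $Y-e$.
\end{lemma}

\begin{proof}
Since $|I|\geqslant w$, the infinite cyclic cover of $Y[s]$ is the union of the complexes $W_i=\wY_{I+i}[s_i]$. For $h\leqslant i$ we have
\[(W_h\cup\dots\cup W_i)\cap W_{i+1}=W_i\cap W_{i+1}=\wY_{[\alpha+i+1,\,\omega+i]},\]
and this window injects into $W_i$ and $W_{i+1}$ by \eqref{star}. By induction and the gluing principle, each $W_i$ injects into the cover. Every shorter window lies in some $W_i\cap W_{i+1}$, so it injects as well. Finally, a loop in $Y-e$ that is trivial in $Y[s]$ lifts to a loop in $\wY_\emptyset$, and is therefore trivial.
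\end{proof}

An $A$-edge in the support of a reduced loop is \emph{exposed} if it lies on no annulus, or on exactly one annulus and this annulus is crossed by the loop. In $\wY_I$, each of $e_\alpha$ and $e_\omega$ lies on at most one annulus. Let $W(s_0)$ be obtained from $\wY_I$ by removing those of these annuli that $s_0$ does not cross. Then $e_\alpha$ and $e_\omega$ are exposed for $s_0$ in $W(s_0)$.

\begin{lemma}\label{lem:star}
Put $W=W(s_0)$. Suppose that $s$ crosses $\sigma$ or that $\|s_0\|>w$. If $W-e_\alpha$ and $W-e_\omega$ inject into $W[s_0]$, then \eqref{star} holds.
\end{lemma}

\begin{proof}
If $\|s_0\|=w$, then $\wY_I$ contains just one lift of $\sigma$. It is crossed by $s_0$, so $W=\wY_I$.

Let $\|s_0\|>w$. Then each removed annulus misses $e_\alpha$ or $e_\omega$, so its boundary loops have infinite order in $W[s_0]$. The complexes $W[s_0]$ and $\wY_{[\alpha,\omega-1]}$ meet in $W-e_\omega$. Hence both inject into their union. The complex $\wY_I[s_0]$ arises from this union by attaching at most one annulus, along loops of infinite order. So $\wY_{[\alpha,\omega-1]}$ injects into $\wY_I[s_0]$. The other window is treated in the same way.
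\end{proof}

We also need a consequence of Lemma~\ref{lem:chain} for free products. Let $E=\gen{a}\ast P$ with $P$ locally indicable, and let $\psi\colon E\to\Z$ be an epimorphism. Let $Z$ be the wedge of a circle $a$ and a complex for $P$, and let $a_i$ be the lifts of $a$ to the cover $\widetilde Z$ defined by $\psi$. For $g\in\ker\psi$ put $\partial g=\sum n_it^i\in\Z[t^{\pm1}]$, where $n_i$ is the signed number of times the lift of $g$ traverses $a_i$. The map $\partial$ is a homomorphism, and conjugation in $E$ multiplies $\partial g$ by a power of $t$.

\begin{lemma}\label{lem:monic}
Let $g,h\in\ker\psi$. Suppose that the lift of $g$ traverses at least one $a_i$, and none more than once. Suppose that $\partial g=\lambda\,\partial h$, where all but at most one coefficient of $\lambda$ are divisible by some integer $k\geqslant2$. If $g$ has finite order in $E/h^l$ for some $l\geqslant1$, then $h^l$ is conjugate to a power of $g$.
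\end{lemma}

\begin{proof}
The first and the last coefficient of $\partial g$ are $\pm1$. The same is then true of $\lambda$, so $\lambda=\pm t^i$. Define windows and widths in $\widetilde Z$ by means of the edges $a_i$. Then $\|h^l\|\geqslant\|g\|$.

Condition \eqref{star} holds for $h^l$ by Lemma~\ref{lem:edge}, and the proof of Lemma~\ref{lem:chain} applies with no annuli present. Since a non-trivial power of $g$ is trivial in $Z[h^l]$, the two widths are equal. Choose lifts with the same interval $I$. Then $g$ has finite order in $\widetilde Z_I[h^l]$. As $g$ traverses an edge exactly once, the fundamental group of its component of $\widetilde Z_I$ has the form $\gen{g}\ast P'$. By Theorem~\ref{thm:LI}(a), $h^l$ is conjugate into a factor, and this factor must be $\gen{g}$.
\end{proof}

\section{Proof of Proposition~\ref{prop}(1)}\label{sec:one}

\subsection{Properties of exceptional elements}

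\begin{definition}\label{def:exc}
Let $u\in H\leqslant A$ and $v\in B_1\leqslant B$. A hyperbolic element $s$ of $E_1=H\ast_{u=v}B_1$, and every conjugate of it, is called \emph{exceptional} if the following conditions hold.
\begin{itemize}
\item[(E1)] $H$ has a basis $u,a$, and $B_1$ is finitely generated with $b_1(B_1)=1$.
\item[(E2)] There is an epimorphism $\psi\colon E_1\to\Z$ with $\psi(s)=0\neq\psi(u)$.
\item[(E3)] The loop $u$ traverses every edge of the Stallings graph of $H$, and some $R\in H$ that is freely homotopic to an embedded circle of this graph has finite order in $E_1/s$.
\end{itemize}
A loop in an admissible complex is \emph{exceptional at $\sigma$} if it is freely homotopic to such an element, where $H\leqslant\pi_1\Delta_\sigma$ and $B_1$ lies in the group of the $B$-space at the tail of $\sigma$.
\end{definition}

By Lemma~\ref{lem:support}, the support of a reduced loop that is exceptional at $\sigma$ has no $A$-edges outside $\Delta_\sigma$. Under (M), condition (E1) forces $B_1=\gen{v}$, and then $E_1$ has no hyperbolic elements. So if exceptional elements exist, then (M) fails and $u$ is regular.

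The element $R$ is primitive in $H$. Choose a basis $R,d$ of $H$ in which $u$ has exponent sum $m\geqslant0$ in $d$. We put
\[E=H\ast_{u=v}B=\gen{a}\ast B,\qquad J=E/s,\qquad\bar A=A/R.\]

\begin{lemma}\label{lem:exc}
Let $s\in E_1$ be exceptional.
\begin{itemize}
\item[\rm(1)] We have $m\geqslant2$, and $R$ is not a proper power in $A$.
\item[\rm(2)] We have $R\in\ncl{s}_{E_1}$ and $s\notin\ncl{R}_E$.
\item[\rm(3)] The group $B$ embeds into $J$, and the image of $H$ in $J$ is $\gen{d}\cong\Z$. If $d\neq1$ in $\bar A$, then $G/s=\bar A\ast_{\gen{d}}J$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $m=0$, then $R\approx u\in B_1$. If $m=1$, then $E_1=\gen{R}\ast B_1$. In both cases $R$ has infinite order in $E_1/s$ by Theorem~\ref{thm:LI}(a), contrary to (E3). So $m\geqslant2$.

Since $H/\ncl{u,R}\cong\Z/m$, the exponent sum of $a$ in $R$ is $\pm m$. Suppose that $R=R_0^j$ with $j\geqslant2$, and put $H_0=\gen{R_0,d}$. Then $u\notin[H_0,H_0]$, and $H_0/u=\gen{R_0,a\mid R_0^j=a^{\pm m}}$ is not cyclic. This contradicts the regularity of $u$.

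(2) Write $s=h^k$, where $h$ is not a proper power in $E_1=\gen{a}\ast B_1$. By Theorem~\ref{thm:LI}(c), $R\in\ncl{h}_{E_1}$. In particular $\psi(R)=0$. For the first claim it suffices to exclude $k\geqslant2$.

In a cyclically reduced primitive word of a free group of rank two, each letter occurs with only one sign. So the cyclic reduction of $R$ in the basis $u,a$ has exactly $m$ letters $a^{\pm1}$, all with the same sign. Now $\psi$ is injective on $H/R=\gen{d}$, and $a$ generates $\gen{d}/\gen{u}\cong\Z/m$. Hence $\psi(a)$ has order $m$ modulo $\psi(u)$, and the $m$ letters lift to $m$ different edges. By Theorem~\ref{thm:LI}(d), $\partial R=(it^j+k\mu)\,\partial h$ for some $i,j\in\Z$ and $\mu\in\Z[t^{\pm1}]$. If $k\geqslant2$, Lemma~\ref{lem:monic} shows that $s$ is conjugate to a power of $R$. But $s$ is hyperbolic.

If $s\in\ncl{R}_E$, then $s$ and $R$ have the same normal closure in $E$. Theorem~\ref{thm:LI}(b) gives $s\approx R$, which is again impossible.

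(3) The group $B$ embeds into $J$ by Theorem~\ref{thm:LI}(a). The image of $H$ is a quotient of $H/R=\gen{d}$ in which $u$ has infinite order, so it equals $H/R$. Since $G=A\ast_HE$, the group $G/s$ is the pushout of $\bar A\leftarrow\gen{d}\to J$. By (1), $\bar A$ is torsion-free, so both maps are injective if $d\neq1$ in $\bar A$.
\end{proof}

\subsection{A Freiheitssatz for admissible complexes}

\begin{proposition}\label{prop:frei}
Let $s$ be a reduced loop in an admissible complex $Y$, and let $e$ be an exposed edge. Then $Y-e$ injects into $Y[s]$, or $e$ lies on an annulus at which $s$ is exceptional.
\end{proposition}

\begin{proof}
We use induction on the complexity of $s$. Let $Y'$ be the support of $s$. Then $Y[s]$ is the union of $Y'[s]$ and $Y-e$, which meet in $Y'-e$. By the gluing principle, we may assume that $Y=Y'$. By Lemma~\ref{lem:support}, $s$ is not freely homotopic into $Y-e$.

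If $e$ lies on no annulus, Lemma~\ref{lem:edge} applies. So let $e$ lie on $\sigma$. We distinguish three cases.

\textbf{Case 1.} \emph{The head $u_\sigma$ is an embedded circle.} Then $e$ is a free face of the $2$-cell of $\sigma$, and $Y$ collapses onto the union of $Y-e$ and the seam of $\sigma$. We apply Lemma~\ref{lem:edge} to the seam.

\textbf{Case 2.} \emph{Some epimorphism $\varphi\colon\pi_1Y\to\Z$ vanishes on $s$ and $u_\sigma$.} By Lemma~\ref{lem:complexity}, the induction hypothesis applies to $s_0$ in $W(s_0)$, with the exposed edges $e_\alpha$ and $e_\omega$. If $s_0$ is exceptional at a lift of $\sigma$, then $s$ is exceptional at $\sigma$. Otherwise Lemmas~\ref{lem:star} and~\ref{lem:chain} show that $Y-e$ injects into $Y[s]$.

\textbf{Case 3.} \emph{Neither of these holds.} Then $b_1(\pi_1Y/u_\sigma)\leqslant1$. Lemma~\ref{lem:top} gives $\pi_1Y=H\ast_{u=v}B_1=\gen{a}\ast B_1$, and (E1) holds. The element $s$ is hyperbolic because it crosses $\sigma$. Since $b_1(Y)=2$, some epimorphism $\psi\colon\pi_1Y\to\Z$ vanishes on $s$. We have $\psi(u)\neq0$, as we are not in Case~2.

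One component of $Y-e$ has the group $B_1$, which embeds into $\pi_1Y/s$ by Theorem~\ref{thm:LI}(a). The other components have the same groups as the components of $\Delta_\sigma-e$. Each of these groups is generated by an embedded circle, because $\Delta_\sigma$ has rank two and no vertex of degree one. So if $Y-e$ does not inject, then (E3) holds, and $s$ is exceptional at $\sigma$.
\end{proof}

\subsection{Conclusion of the proof of part (1)}\label{sec:concl1}

Let $s\in G$ be hyperbolic, and suppose that $B$ does not embed into $G/s$. Represent $s$ by a reduced loop in $X$. Every edge $e$ of the head is exposed, and $X-e$ contains the $B$-space. By Proposition~\ref{prop:frei}, $s$ is exceptional, so (M) fails. By Lemma~\ref{lem:exc}(3), $d\in\ncl{R}_A$. Since $m\geqslant2$, the element $u$ is an $m$-cable. \qed

\section{Proof of Proposition~\ref{prop}(2)}\label{sec:two}

Let $N=\ncl{r}_G=\ncl{s}_G$, and suppose that $B$ embeds into $Q=G/N$. We may assume that $N\neq1$. Then neither $r$ nor $s$ is conjugate into $B$, and $u$ has infinite order in $Q$.

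\subsection{The case of at most one exceptional element}

Suppose that $r$ and $s$ are not both exceptional. We prove the following claim by induction on the complexity of the two loops. The case $Y=X$ gives the result.

\medskip
\emph{Claim. Let $Y$ be a connected admissible complex containing reduced loops $r,s$ that represent the given conjugacy classes of $G$ and have the same normal closure in $\pi_1Y$. Then $r\approx s$ in $G$.}
\medskip

Let $Y'$ be the support of $r$ and $s$. We can build $Y[s]$ from $Y'[s]$ by first gluing in the $B$-spaces of $Y$ along those of $Y'$, and then attaching vertices, edges and annuli. Since $B$ embeds into $Q$, the gluing principle applies at each step. So $Y'[s]$ injects into $Y[s]$, and $r$ is trivial in $Y'[s]$. The same holds with $r$ and $s$ interchanged. Hence $Y'$ is connected, and we may assume that $Y=Y'$.

If $Y$ has no annuli, we apply Lemma~\ref{lem:edge} to a rung or an $A$-edge of $s$, and we are done. Otherwise Lemma~\ref{lem:private}(1) gives an $A$-edge $e$ that lies on exactly one annulus $\sigma$. By symmetry, let $s$ cross $\sigma$.

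We may further assume that $s$ is not exceptional at $\sigma$. Indeed, suppose that it is, with $H,R,B_1,E_1$ as in Definition~\ref{def:exc}. Then $r$ is not exceptional, and it suffices to show that $r$ crosses $\sigma$, for then we can interchange $r$ and $s$. If $r$ does not cross $\sigma$, then $Y[r]$ splits as a graph of spaces along $\sigma$. In $\pi_1Y[r]=\pi_1Y[s]$, the group $B_1$ embeds and the image of $H$ is $H/R$. By normal forms, the image of $E_1$ is $(H/R)\ast_{u=v}B_1=E_1/R$. So $s\in\ncl{R}_{E_1}$, contrary to Lemma~\ref{lem:exc}(2).

Consider the three cases from the proof of Proposition~\ref{prop:frei}. In Case~1 we get $r\approx s$ from Lemma~\ref{lem:edge}. In Case~3 we get it from Theorem~\ref{thm:LI}(b), applied to $\pi_1Y=\gen{a}\ast B_1$. In Case~2 the epimorphism $\varphi$ also vanishes on $r$, and we compare the widths of the lifts.

By Proposition~\ref{prop:frei} and Lemma~\ref{lem:star}, condition \eqref{star} holds for $s_0$. The loop $r_0$ is non-trivial in $\wY$ and trivial in $Y[s]$. So Lemma~\ref{lem:chain} gives
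\[\|r_0\|\geqslant\|s_0\|\geqslant w.\]
Condition \eqref{star} holds for $r_0$ as well. If $\|r_0\|=w$, this is because windows of size $w-1$ inject into $Y[s]$, and hence into $Y[r]$. If $\|r_0\|>w$, then $r_0$ is not exceptional at any lift of $\sigma$, and Proposition~\ref{prop:frei} and Lemma~\ref{lem:star} apply. Lemma~\ref{lem:chain} for $r_0$ now gives $\|s_0\|\geqslant\|r_0\|$.

Thus we can choose the lifts so that $r_0$ and $s_0$ have the same interval $I$. By Lemma~\ref{lem:chain}, $r_0$ is trivial in $\wY_I[s_0]$ and $s_0$ is trivial in $\wY_I[r_0]$. So the two loops lie in one component of $\wY_I$ and have the same normal closure there. Their complexity is smaller by Lemma~\ref{lem:complexity}, and the claim follows. \qed

\subsection{The case of two exceptional elements}

After conjugation, $s$ satisfies Definition~\ref{def:exc} with data $H,a,R,d,m,E,J$, and $r$ satisfies it with data $H',a',R',d',m',E',J'$. Since $u\neq1$ in $Q$, we have $d\notin\ncl{R}_A$ and $d'\notin\ncl{R'}_A$. By Lemma~\ref{lem:exc}(3), the subgroup $M=N\cap A$ equals both $\ncl{R}_A$ and $\ncl{R'}_A$, and
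\[Q=\bar A\ast_{\gen{d}}J=\bar A\ast_{\gen{d'}}J',\qquad\bar A=A/M.\]
The group $\bar A$ is locally indicable, and in it $u=d^m=d'^{\,m'}$. Let $C=\gen{d,d'}\leqslant\bar A$, and let $\Pi$ be the preimage of $C$ in $A$. Our aim is to enlarge $H$ and $H'$ to a common subgroup of rank two.

By Lyndon's identity theorem, $M/[M,M]$ is a free $\Z\bar A$-module generated by $R$. Summing the coefficients of the elements of $C$ gives a homomorphism $\theta\colon M\to\Z$ that is invariant under conjugation by $\Pi$, with $\theta(R)=1$. If $\ncl{z}_A=M$, then $z=gR^{\pm1}g^{-1}$ for some $g\in A$, by Magnus' theorem. Therefore:
\begin{equation}\label{eq:theta}
\text{if }\ncl{z}_A=M\text{ and }\theta(z)\neq0,\text{ then }z\approx R\text{ in }\Pi.
\end{equation}

\begin{lemma}\label{lem:conj}
We have $R'\approx R$ in $\Pi$.
\end{lemma}

\begin{proof}
Suppose first that $\gen{d}\cap\gen{d'}=\gen{u}$ in $\bar A$. Then $B\cap\bar A\subseteq J\cap J'\cap\bar A=\gen{u}$. So alternating products of elements of $\gen{d}\setminus\gen{u}$ and $B\setminus\gen{u}$ are reduced in $\bar A\ast_{\gen{d'}}J'$. Hence $J=\gen{d}\ast_{u=v}B=E/R$, contrary to Lemma~\ref{lem:exc}(2).

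It follows that some prime $p$ divides $m$ and $m'$, and that $d^{m/p}=d'^{\,m'/p}$ in $\bar A$. Let $\widehat C=\Pi/\theta^{-1}(p\Z)$. This is a central extension of $C$ by a group of order $p$ generated by $R$. In $\widehat C$, the elements $d^{m/p}$ and $d'^{\,m'/p}$ differ by a power of $R$, so $d^m=d'^{\,m'}$. Let $k$ and $k'$ be the exponent sums of $R$ and $R'$ in $u$, with respect to the bases $R,d$ and $R',d'$. In $\widehat C$ we have $R^kd^m=u=R'^{\,k'}d'^{\,m'}$. Thus $k\equiv k'\theta(R')\pmod p$. Since $u$ is primitive in $H$, the prime $p$ does not divide $k$. So $\theta(R')\neq0$, and \eqref{eq:theta} applies.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
There is a subgroup $A_2\leqslant A$ of rank two containing $H$ and $H'$, such that $u$ is primitive in $A_2$ and $A_2\cap M=\ncl{R}_{A_2}=\ncl{R'}_{A_2}$.
\end{lemma}

\begin{proof}
We use the following remark. If $K\leqslant A$ has rank two and $gKg^{-1}\cap K\neq1$, then $\gen{K,g}$ is a proper quotient of a free group of rank three, and so has rank two.

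Write $R'=gR^{\pm1}g^{-1}$ with $g\in\Pi$, and put $K=\gen{H,H'}=\gen{u,a,a'}$. If $K$ has rank two, then so has $\gen{K,g}$. If $K$ has rank three, then $R$ and $R'$ are primitive in $K$, and
\[K/\ncl{R,R'}=\gen{d,d'\mid d^m=d'^{\,m'}}\]
is not free. So $\gen{K,g}$ has rank two by Theorem~\ref{thm:LW}. Ascending chains of subgroups of bounded rank in a free group are finite \cite{Tak}. Hence there is a subgroup $A_2\supseteq\gen{K,g}$ that is maximal among the subgroups of $\Pi$ of rank two. It maps onto $C$, and $\ncl{R}_{A_2}=\ncl{R'}_{A_2}$.

There is an epimorphism $C\to\Z$. It does not vanish on $u$, because $C$ is generated by roots of $u$. So $u\notin[A_2,A_2]$, and $u$ is primitive in $A_2$ by regularity. Thus $C$ is generated by the central element $u$ and one further element, and is abelian. Being torsion-free and generated by two roots of $u$, it is infinite cyclic. Therefore $A_2\cap M=\ncl{z}_{A_2}$ for a primitive element $z$ of $A_2$.

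From $R\in\ncl{z}_{A_2}$ we get $\ncl{z}_A=M$ and $\theta(z)\neq0$. By \eqref{eq:theta}, $z=hR^{\pm1}h^{-1}$ with $h\in\Pi$. By the remark, $\gen{A_2,h}$ has rank two, so $h\in A_2$ by maximality. Hence $A_2\cap M=\ncl{R}_{A_2}$.
\end{proof}

We can now finish the proof. Let $u,t$ be a basis of $A_2$, and put
\[E_2=A_2\ast_{u=v}B=\gen{t}\ast B.\]
This group contains $r$ and $s$. Since $E_2=A_2\ast_HE$, we have $E_2/s=(A_2/R)\ast_{\gen{d}}J$. By Lemma~\ref{lem:ranktwo}, this group embeds into $Q=\bar A\ast_{\gen{d}}J$. So $\ncl{s}_{E_2}=N\cap E_2$, and in the same way $\ncl{r}_{E_2}=N\cap E_2$. Theorem~\ref{thm:LI}(b) gives $r\approx s$. This completes the proof of Proposition~\ref{prop}. \qed

\section{Proofs of the corollaries and an example}\label{sec:ex}

Since $\gen{u}$ is malnormal in $A$, elements of $B$ that are conjugate in $G$ are conjugate in $B$. So if $G$ has the Magnus property, then so has $B$. For the converse we verify the conditions of the Main Theorem with the following lemma.

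\begin{lemma}\label{lem:test}
Let $u$ be regular, and suppose that $u$ is a cable or has hidden torsion.
\begin{itemize}
\item[\rm(1)] Some letter occurs in $u$ twice with the same sign.
\item[\rm(2)] We have $u\in\ncl{R}_A$ for a cyclically reduced word $R$ with $|R|<|u|$ that is a product of at most two disjoint subwords of the cyclic word $u$, each possibly inverted.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be a cable. Lemma~\ref{lem:cable}, with $B=\Z$, gives a hyperbolic element $s$ such that $u=1$ in $G/s$. By Section~\ref{sec:concl1}, $s$ is exceptional, and $u\in\ncl{R}_A$ for the element $R$ from (E3). The Stallings graph of $H$ has rank two and is traced out by $u$. The embedded circle $R$ is a proper subgraph consisting of one or two maximal arcs. This gives (2). The exponent sum in $d$ counts signed passages through an edge outside $R$, so $m\geqslant2$ gives (1).

Now let $u$ have order $j$ in $A/R^k$, where $1<j<\infty$. Here $R$ is cyclically reduced and not a proper power, $k\geqslant2$, and $R\not\approx u$. Then $u\in\ncl{R}_A$, as $A/R$ is torsion-free. By Newman's spelling theorem, after replacing $R$ by a cyclic permutation of $R^{\pm1}$, the word $u^j$ contains $R$ followed by the first letter of $R$. In particular $|R|\neq|u|$. No non-empty proper subword of $R$ is trivial in $A/R$ \cite{Wei}, so $|R|<|u|$. Both statements follow.
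\end{proof}

If $u$ traverses some edge of the Stallings graph of $H$ exactly once, then $u$ is primitive in $H$ (compare \cite[Example 1.4]{LW}). The word $[a,b]$ traverses each of its edges twice only if it traces out the rose on $a$ and $b$. So $[a,b]$ is regular. By Lemma~\ref{lem:test}(1), it is not a cable and has no hidden torsion. This recovers Theorem~\ref{thm:F}.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $A$ have rank $k$. With probability tending to $1$, the word $u$ satisfies $C'(1/100)$ and has primitivity rank $k$ \cite{Pud,Kap}. In that case it is regular. It remains to exclude a word $R$ as in Lemma~\ref{lem:test}(2).

Suppose that $|R|\geqslant9\ell/10$. The cyclic word $R$ has at most two junctions between subwords of $u^{\pm1}$. The junctions in the two occurrences of a piece of $R$ cut it into at most five pieces of $u$. So $R$ satisfies $C'(1/18)$. By Greendlinger's lemma \cite[Section V.4]{LS}, a non-trivial cyclically reduced word in $\ncl{R}_A$ has length $|R|$ or length greater than $5|R|/3$. This contradicts $|R|<\ell\leqslant10|R|/9$.

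Now consider $|R|<9\ell/10$. There are $O(\ell^4)$ choices for the positions and signs of the subwords that form $R$. Fix one of them, and a segment of length $n\geqslant\ell/20$ disjoint from these subwords. Condition on all letters outside the segment. This determines $R$, and $u\in\ncl{R}_A$ means that the segment represents a prescribed element of $A/R$.

By the Freiheitssatz, two basis elements freely generate a subgroup of $A/R$. Let $T$ be the sum of the basis elements and their inverses, acting on $\ell^2(A/R)$. By \cite{Kes}, $T$ has norm at most $2\sqrt3+2(k-2)<2k$. The sum of all reduced words of length $n$ is a polynomial $p_n(T)$, where $p_{n+1}(t)=tp_n(t)-(2k-1)p_{n-1}(t)$ for $n\geqslant2$. So its norm is $O(\gamma^n)$ for some $\gamma<2k-1$, with constants depending only on $k$. This norm bounds the number of reduced words of length $n$ that represent a given element. The number of possible segments is at least $(2k-1)^{n-1}$. Hence the conditional probability is exponentially small in $\ell$, and so is its sum over the $O(\ell^4)$ choices.
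\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cable}]
With $R=z$ and $d=xzx^{-1}yzy^{-1}$, the word $u=Rd^2$ is a $2$-cable, and Lemma~\ref{lem:cable} gives the Magnus pairs. Suppose that $u$ is not primitive in some subgroup of rank two. Then $u$ traces out a folded graph of rank two and traverses each of its edges at least twice. Apart from vertices of degree $2$, this graph has two vertices of degree $3$ or one of degree $4$.

If the edge of the first letter $x$ is also traversed by a letter $x^{-1}$, then there are vertices whose outgoing labels include $\{x,y,z^{-1}\}$ and $\{x^{-1},z,z^{-1}\}$. If the edge of the last letter $y^{-1}$ is also traversed by a letter $y$, then the same holds for $\{x,y,z\}$ and $\{y^{-1},z,z^{-1}\}$. These four triples are distinct and involve six labels, so they cannot all occur. Hence one of the two edges is shared by corresponding letters of the two copies of $d$.

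Since the graph is folded, both copies of $d$ then follow the same closed path. So the first letter $z$ is a loop at a vertex with outgoing labels $x,y,z,z^{-1}$. This loop is traversed again by a letter of $d$, which adds the label $x^{-1}$ or $y^{-1}$. The vertex has degree at least $5$, a contradiction.
\end{proof}

Finally, regularity cannot be omitted from the Main Theorem.

\begin{example}\label{ex:nonreg}
Let $A=F(x,y)$, $u=y^2x^{-1}y^{-1}x^2$ and $G=\gen{x,y,c\mid u=c^2}$. Put $r=cx^{-1}$ and $s=cy^{-1}$. Both $ux^{-2}$ and $y^{-2}u$ are conjugate to $(xy^{-1})^{\pm1}$. So each of the relations $r=1$ and $s=1$ is equivalent to $c=x=y$, and $\ncl{r}_G=\ncl{s}_G$. Elements $cg$ and $ch$ with $g,h\in A\setminus\gen{u}$ are conjugate in $G$ only if $g$ and $h$ are conjugate in $A$. Now $s^{-1}$ is conjugate to $cyu^{-1}$, and neither $y^{-1}$ nor $yu^{-1}$, which has cyclic length $5$, is conjugate to $x^{-1}$. So $r,s$ is a Magnus pair.

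However, $u$ is not a cable. Suppose that it is, with $R,d,m$ as in Definition~\ref{def:main}. Define $\psi\colon A\to\Z$ by $\psi(x)=1$ and $\psi(y)=-1$. In $A/[A,A]$ the element $u$ is a non-zero multiple of $R$, so $\psi(R)=0$. The lift of $u$ traverses three different lifts of $x$, once each. Since $d\in\ncl{R}_A$, we have $\partial u=(k+m\mu)\,\partial R$ for some $k\in\Z$ and $\mu\in\Z[t^{\pm1}]$. By Lemma~\ref{lem:monic}, $R$ is conjugate to a power of $u$, and abelianising shows that $R\approx u$. But $u$ and $R$ are primitive in $H=\gen{R,d}$, and $H/\ncl{u,R}\cong\Z/m$ is not free. By Theorem~\ref{thm:LW}, $H$ lies in a cyclic group, which is absurd.
\end{example}

\end{document}
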